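\documentclass[conference]{IEEEtran}
\usepackage[tbtags]{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newcommand{\Zi}{\mathbb{Z}+\imath\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}

\title{On proving the discrete superposition approximation without
cut-set bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Anand and Kumar showed that a Gaussian relay network and its discrete
superposition model have the same capacity, up to a constant that
depends only on the number of nodes. We give a short, self-contained
proof that uses neither cuts nor a coding theorem for networks.

Each network runs the codes of the other. A Gaussian code becomes a
discrete code once the discrepancy between the two networks is frozen.
A discrete code becomes a Gaussian code once the colors of its received
vectors, in a greedy coloring of the integer lattice, are frozen.

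The proof covers complex gains and arbitrary graphs. For $K$ nodes it
gives a gap of at most $2K\log(64K)$ bits, which is of the best possible
order.
\end{abstract}

\section{Introduction}

The capacity of a Gaussian relay network is unknown in general, and one
way to estimate it is to pass to a network without noise. This program
was initiated by Avestimehr, Diggavi, and Tse \cite{ADT}. Anand and
Kumar \cite{AK1} showed that the linear deterministic model can be off
by an unbounded amount, whereas the {\em discrete superposition} model,
which originates in \cite{BT}, is accurate to within a constant.

The proof in \cite{AK1} compares the two networks cut by cut. To get
from cuts to capacities, it invokes two coding theorems, one for
Gaussian networks and one for general deterministic networks. These can
be obtained by quantizing, random mapping, and time expansion
\cite{ADT}, or by noisy network coding \cite{LKEC}. A later proof
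\cite{AK3}, with a gap of order $K\log K$ for $K$ nodes, handles one
direction by lifting codes, using random pruning of typical sequences
\cite{AK2}. Its other direction still rests on the cut-set bound and the
deterministic coding theorem, as does the extension to broadcast traffic
in \cite{KRV}.

\subsection{Our results}

We prove the theorem of \cite{AK1}, with an explicit constant, by
converting codes directly in both directions. Neither capacity is ever
estimated, so the coding theorems drop out of the argument altogether.
There is also no random coding and no typicality. The proof needs only
textbook entropy inequalities, Chebyshev's inequality, the volume of a
ball, and the pigeonhole principle.

An example, which the proof does not depend on, shows that the order of
the constant cannot be improved. The result for MIMO channels follows
from the same proof.

\section{Preliminaries}

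\subsection{Model}

The network is a directed graph, possibly with cycles, on the $K=M+1$
nodes $0,1,\ldots,M$. The source is $0$ and the destination is $M$. Let
$\mathcal{N}(j)$ be the set of nodes with a link into $j$, and let
$d\geq 1$ be an integer with $|\mathcal{N}(j)|\leq d$ for all $j$. One
can always take $d=K$. In the Gaussian network, the inputs
$x_i\in\mathbb{C}$ produce the outputs
\begin{equation*}
 y_j=\sum_{i\in\mathcal{N}(j)}h_{ij}x_i+z_j ,
\end{equation*}
where the gains $h_{ij}\in\mathbb{C}$ are fixed, and the noises are
$\mathcal{CN}(0,1)$, independent across nodes and time. Logarithms are
to the base $2$.

\subsection{Constructing the discrete superposition network}

Let $n\geq 0$ be the least integer such that the real and imaginary
parts of all gains are less than $2^{n+1}$ in absolute value. The input
alphabet is
\begin{equation*}
 \mathcal{A}:=\{2^{-n}(k+\imath l): k,l=0,1,\ldots,2^n-1\}.
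\end{equation*}
Write $[u]$ for the complex number $u$ with both components truncated
toward zero. When the nodes transmit $a\in\mathcal{A}^K$, node $j$
observes
\begin{equation*}
 D_j(a):=\sum_{i\in\mathcal{N}(j)}\big[[h_{ij}]\,a_i\big]\ \in\ \Zi .
\end{equation*}
This is the model of \cite{AK1}. Nothing below changes if the products
are rounded down instead of toward zero.

\subsection{Codes and capacities}

In a code of length $N$ and rate $R$, the message $W$ is uniform on a
set of size $2^{NR}$ and independent of the noise. At time
$t=1,\ldots,N$, each node transmits a function of its earlier receptions
and, in the case of the source, of $W$. The destination forms an
estimate $\hat W$ from its $N$ receptions, and
$P_e:=\Pr(\hat W\neq W)$. A Gaussian code must satisfy
$\sum_t\Ex|X_i(t)|^2\leq N$ at each node $i$. Capacity is the supremum
of the rates attainable with $N\to\infty$ and $P_e\to0$. We denote it by
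$C_G$ for the Gaussian network and by $C_D$ for the discrete network.

As in \cite{AK2}, the absence of noise gives
\begin{equation}
 C_D=\sup\{\text{rates of discrete codes with } P_e=0\}.
 \label{eq:zero}
\end{equation}
Indeed, an error-free code of any length can be repeated indefinitely.
Conversely, each message of a discrete code is decoded either always or
never. If $P_e\leq1/2$, deleting the messages of the second kind costs
at most $1/N$ in rate.

\section{Superlinear capacity difference of the model}
\label{sec:example}

We first check how large a gap must be allowed. Place two layers of $m$
relays between the source and the destination, so that $K=2m+2$. The
links from the source to the first layer, and from the second layer to
the destination, have a very large gain. The transfer matrix between the
layers is $(\sqrt m/2)F$, with $F$ the unitary Fourier matrix. Its
entries have modulus $1/2$ and are truncated to zero, so $C_D=0$.

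In the Gaussian network, split the message into $m$ independent parts.
Every relay in the first layer decodes all the parts, and encodes each
with an AWGN code whose symbols have zero mean and unit average power.
If $c\in\mathbb{C}^m$ lists the current symbols of the $m$ codewords,
the layer transmits $F^{\dag}c$, which meets the power constraints.
Relay $j$ in the second layer observes $(\sqrt m/2)c_j+z_j$ and decodes
part $j$. These relays then report to the destination in turn.
Pipelining the three hops gives
\begin{equation*}
 C_G-C_D\ \geq\ m\log(1+m/4),
\end{equation*}
which is of order $K\log K$.

\section{Approximating Gaussian networks by converting codes}

We now show that each network can run the codes of the other at a
bounded loss in rate. A single estimate serves both directions.

\subsection{The discrepancy between the networks}

For $x\in\mathbb{C}$, let $b(x)\in\Zi$ be $x$ with both components
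rounded down. Let $a(x)\in\mathcal{A}$ be $x-b(x)$ with both components
rounded down to multiples of $2^{-n}$. We apply $a$ and $b$ to vectors
entrywise. If $h$ is one of the gains, then, writing $a=a(x)$ and
$b=b(x)$,
\begin{multline*}
 hx-hb-\big[[h]a\big]\\
 =h(x-b-a)+(h-[h])a+\big([h]a-\big[[h]a\big]\big).
\end{multline*}
Since $|h|\leq 2^{n+1}\sqrt2$ and $|x-b-a|\leq 2^{-n}\sqrt2$, the first
term has modulus at most $4$. The other two have moduli at most $2$ and
$\sqrt2$. Summing over the links into $j$, we get for every
$x\in\mathbb{C}^K$
\begin{equation}
\begin{gathered}
 \sum_{i\in\mathcal{N}(j)}h_{ij}x_i
 =D_j(a(x))+\sum_{i\in\mathcal{N}(j)}h_{ij}b(x_i)+v_j(x),\\
 \text{where}\quad |v_j(x)|\leq 8d .
\end{gathered}
\label{eq:split}
\end{equation}
For $x\in\mathcal{A}^K$ we have $a(x)=x$ and $b(x)=0$.

Splitting the signals in this manner, and bounding the information in
the integer parts and the residuals, are techniques of \cite{BT}. They
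are applied to individual cuts in \cite{AK1}. We apply them to the
entire run of a code, relays included, and then fix these signals at one
value. Fixing a signal of low rate is also how a link is removed from a
wired network in \cite{JEH}. For the reverse direction, the plan of
interleaving copies of a code and pruning the messages, until each node
can recover its noiseless reception, is due to Anand and Kumar
\cite{AK2,AK3}. We replace their random pruning and its typicality
analysis by a greedy argument in the style of Gilbert \cite{Gil} and one
use of the pigeonhole principle.

\subsection{The bounded gap}

\begin{thm}
\label{thm:gap}
For every Gaussian relay network with $K$ nodes, one source, and one
destination, and for all complex gains,
\begin{equation*}
 |C_G-C_D|\ \leq\ \kappa:=2K\log(64d)\ \leq\ 2K\log(64K).
\end{equation*}
\end{thm}

\begin{IEEEproof}
{\em From Gaussian codes to discrete codes.} Take a Gaussian code of
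length $N$ and rate $R$. Let $X(t),Y(t),Z(t)\in\mathbb{C}^K$ be its
inputs, outputs, and noises at time $t$, and put
\begin{equation*}
 B(t):=b(X(t)),\qquad U(t):=v(X(t))+Z(t).
\end{equation*}
By \eqref{eq:split},
\begin{equation}
 Y_j(t)=D_j(a(X(t)))+\sum_{i\in\mathcal{N}(j)}h_{ij}B_i(t)+U_j(t).
 \label{eq:sim}
\end{equation}
Call $S:=(B(t),U(t))_{t\leq N}$ the discrepancy. We will show that
\begin{equation}
 H(\hat W|S)\leq NC_D \quad\text{and}\quad I(W;S)\leq N\kappa .
 \label{eq:two}
\end{equation}
Fano's inequality then gives
\begin{align*}
 NR&=I(W;S)+H(W|S)\\
 &\leq I(W;S)+H(\hat W|S)+H(W|\hat W)\\
 &\leq N\kappa+NC_D+1+P_eNR,
\end{align*}
and hence $C_G\leq C_D+\kappa$.

For the first bound in \eqref{eq:two}, fix any value
$s=(\beta(t),u(t))_{t\leq N}$ of $S$, and build it into a discrete code
as follows. Node $j$ adds the constant
$\sum_{i\in\mathcal{N}(j)}h_{ij}\beta_i(t)+u_j(t)$ to its reception at
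time $t$, and passes the sum to its Gaussian encoder. When that encoder
outputs $x$, the node transmits $a(x)$. The destination applies the
Gaussian decoder to its sums. This code is causal, since $s$ is a
constant.

Let $\mathcal{T}(s)$ be the set of decisions that the destination
reaches in this code as the message varies. Keeping one message for each
decision, and relabeling, gives an error-free code. So
$|\mathcal{T}(s)|\leq2^{NC_D}$ by \eqref{eq:zero}.

Now consider a run of the Gaussian network with $W=w$ and $S=s$. We
claim that the discrete code for $s$, on message $w$, forms exactly the
sums $Y_j(t)$. If this is true before time $t$, then the encoders output
$X(t)$ and the nodes transmit $a(X(t))$, so by \eqref{eq:sim} it is true
at time $t$. Therefore $\hat W\in\mathcal{T}(S)$ always, and
$H(\hat W|S)\leq NC_D$.

For the second bound, let $S^{t-1}$ and $Z^{t-1}$ denote the discrepancy
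and the noise before time $t$. The pair $(W,Z^{t-1})$ determines
$S^{t-1}$, $X(t)$, and $B(t)$, and it is independent of $Z(t)$. By the
chain rule and data processing,
\begin{align*}
 I(W;S)&\leq\sum_t\Big(H(B(t))+I(W;U(t)|S^{t-1},B(t))\Big)\\
 &\leq\sum_t\Big(H(B(t))+I(W,Z^{t-1};U(t))\Big)\\
 &=\sum_t\Big(H(B(t))+h(U(t))-h(Z(t))\Big).
\end{align*}
We have $\Ex|U_j(t)|^2\leq1+64d^2$, and Gaussians maximize differential
entropy, so
\begin{equation*}
 h(U(t))-h(Z(t))\leq K\log(1+64d^2).
\end{equation*}
For real $r$, the integer $\lfloor r\rfloor$ equals $k$ or $-1-k$ with
$0\leq k\leq|r|$. A sign bit, followed by $k$ ones and a zero, is a
prefix code for it of length at most $2+|r|\leq 9/4+r^2$. Hence
$H(B_i(t))\leq9/2+\Ex|X_i(t)|^2$. By the power constraint,
\begin{equation*}
 I(W;S)\leq NK\big(11/2+\log(1+64d^2)\big)\leq N\kappa,
\end{equation*}
where we used $2^{11/2}\cdot65<64^2$. This proves \eqref{eq:two}.

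\smallskip
{\em From discrete codes to Gaussian codes.} Let $L$ be a positive
integer. We first color the lattice
$\Lambda:=(\Zi)^L\subset\mathbb{R}^{2L}$. The unit cubes centered at the
lattice points within distance $20d\sqrt L$ of a given point lie in a
ball of radius $21d\sqrt L$. Comparing volumes, the number of these
lattice points is at most
\begin{equation*}
 \frac{(441\pi d^2L)^L}{L!}\leq(441\pi e\,d^2)^L\leq(64d)^{2L}=:Q .
\end{equation*}
So we can go through $\Lambda$ one point at a time and color it greedily
with $Q$ colors, such that distinct points of the same color are more
than $20d\sqrt L$ apart.

Take an error-free discrete code of length $N$ and rate $R$, and
interleave $L$ copies of it. That is, use $N$ rounds of $L$ channel uses
each, with round $t$ carrying out step $t$ of every copy. For each of
the $2^{LNR}$ tuples $w$ of messages, let $q_{jt}(w)\in\Lambda$ be the
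vector that node $j$ receives in round $t$. The $KN$ vectors $q_{jt}(w)$
have one of $Q^{KN}$ color patterns. Some pattern $(c_{jt})$ is
therefore shared by at least
\begin{equation*}
 2^{LNR}/Q^{KN}=2^{LN(R-\kappa)}
\end{equation*}
tuples. Keep only these tuples as messages.

Run this code on the Gaussian network. To meet the power constraint,
each node subtracts $(1+\imath)/2$ from its symbols, which leaves them
with modulus less than $1$, and each receiver adds back the resulting
known offset. After round $t$, node $j$ looks for a lattice point of
color $c_{jt}$ within distance $10d\sqrt L$ of its observation. There is
at most one. The node treats that point, or $0$ if there is none, as its
reception in the discrete code.

Suppose that all $KN$ noise vectors, one for each node and round, have
norm at most $2\sqrt L$. If every node has recovered its $q_{jt}(w)$ in
the earlier rounds, then the symbols sent in the current round are the
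correct ones. By \eqref{eq:split}, the observation of node $j$ is then
within
\begin{equation*}
 8d\sqrt L+2\sqrt L\leq10d\sqrt L
\end{equation*}
of $q_{jt}(w)$, which has color $c_{jt}$ and so is recovered as well. By
induction, the destination obtains all its discrete receptions and
decodes $w$.

The squared norm of a noise vector has mean $L$ and variance $L$.
Chebyshev's inequality and the union bound give $P_e\leq KN/(9L)$, which
tends to $0$ as $L\to\infty$. Hence $C_G\geq R-\kappa$, and
\eqref{eq:zero} yields $C_G\geq C_D-\kappa$.
\end{IEEEproof}

\section{MIMO channels and networks}

Suppose that nodes have several antennas, each with its own noise and
unit power constraint. Let $i$ and $j$ range over antennas, and let $K$
be their total number. An encoder or decoder may now use the receptions
at all the antennas of its node. Both conversions reproduce the
reception at every antenna, so Theorem~\ref{thm:gap} holds with the same
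proof. The case of two nodes is the MIMO channel.

\section{Concluding remarks}

The closeness of the two capacities can be established without knowing
that either is close to the cut-set bound. By
Section~\ref{sec:example}, nothing is lost in the order of the gap.

Both conversions retain an unstructured subset of the messages. With
several independent sources, that subset would have to be a product set.
The argument therefore does not settle the question about multiple
sources and destinations raised in \cite{AK1}.

\end{document}
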